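\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newenvironment{proof}{\noindent \textbf{Proof.} }{\hfill $\diamond$ \bigskip}

\def\H{\mathsf H}
\def\HH{\mathsf{HH}}
\def\Ext{\mathsf{Ext}}
\def\Hom{\mathsf{Hom}}
\def\Der{\mathsf{Der}}
\def\Ker{\mathsf{Ker}\,}
\def\Coker{\mathsf{Coker}\,}
\def\rot{\mathsf{rot}}
\def\dim{\mathop{\mathsf{dim}}\nolimits}

\begin{document}

\title{The first Hochschild (co)homology when adding arbitrary arrows, and relations among them, to a bound quiver algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the center and the first Hochschild cohomology of the algebra obtained from a bound quiver algebra by adding any finite set of arrows, together with relations among the new arrows. This algebra may be infinite dimensional, and the answer involves only the old algebra and the algebra of the new arrows. In the finite dimensional case we determine the non abelian composition factors of the Lie algebra $\HH^1$ in every characteristic. Outside characteristic two we obtain a necessary and sufficient condition for its solvability. We also compute the first Hochschild homology.
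\end{abstract}

\section{Introduction}

The derivations of an algebra over a field $k$, taken modulo the inner ones, form the Lie algebra $\HH^1$. It is preserved by derived equivalences \cite{KELLER}. For algebras given by a quiver with relations, its dimension and its bracket have been studied for instance in \cite{HAPPEL,STRAMETZ}, and sufficient conditions for its solvability are given in \cite{ER,RSS}.

Let $B=kQ/I$ be a bound quiver algebra, and let $B_F$ be obtained by adding a set $F$ of arrows and no relation. C.~Cibils, M.~Lanzilotta, E.~N.~Marcos, S.~Schroll and A.~Solotar gave in \cite[Theorem 4.2]{CLMSS} a formula for $\dim\HH^1(B_F)-\dim\HH^1(B)$. It requires that $F$ create no relative cycle, that is, that $B_F$ be finite dimensional. Moreover one of its terms is the dimension of the center of $B_F$, which remains to be computed. Higher degrees are treated in \cite{CLMS}, where the effect on the further operations of Hochschild theory is raised as a question. J.~Lindell and L.~Rubio y Degrassi \cite{LR} obtained a sufficient condition for the solvability of the relative first cohomology. Other operations on bound quivers, namely pullbacks and the gluing of vertices or of arrows, are considered in \cite{BDS,LRW1,LRW2}.

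In this paper we remove the hypothesis on relative cycles, we allow relations among the new arrows, and we compute the center. More precisely, let $C=kF/L$ with $L$ admissible or homogeneous, and let $A$ be the algebra given by all the arrows and by the relations $I$ and $L$. Theorem \ref{main} decomposes $\HH^1(A)$ as a direct sum of spaces built from $B$ and from $C$ separately. It rests on Theorem \ref{center}, which describes the center of $A$. A new term appears in the infinite dimensional case: certain cycles of projective-injective modules, which we call Nakayama cycles, each provide a polynomial ring in the center and an infinite family of outer derivations. For $L=0$ and arbitrary $F$ we infer that the Hilbert series of $\HH^1(B_F)$ is an explicit rational function, see Theorem \ref{series}. Without relative cycles, its value at $1$ is the formula of \cite{CLMSS} with the center evaluated.

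Next we consider the bracket. If $A$ is finite dimensional, Theorem \ref{lie} gives the non abelian composition factors of $\HH^1(A)$, hence its Levi factor in characteristic zero. If $B_F$ is infinite dimensional, then $\HH^1(B_F)$ contains a subalgebra of finite codimension of the Witt algebra $\Der\,k[T]$. Thus the hypothesis of \cite{CLMSS} is exactly the condition for $\HH^1(B_F)$ to be finite dimensional. Outside characteristic two, these results decide when $\HH^1(B_F)$ is solvable, see Corollary \ref{solvable}.

The algebra $A$ is the coproduct of $B$ and $C$ over the span of the vertices. The normal form of its elements and its Mayer--Vietoris sequence are classical, see G.~M.~Bergman \cite{BERGMAN} and W.~Dicks \cite{DICKS}; our work is to evaluate the terms of this sequence. The use of $\Ext$ groups from injective to projective modules comes from \cite{CLMS,CLMSS}. For gentle algebras, central elements attached to cycles are known from \cite{CSSS}. For the Lie structure we need to recognize the arrows which occur in no relation of some presentation. Such arrows are characterized in \cite{GPS,GIA} through split extensions by projective bimodules. We give a criterion by means of derivations, in the spirit of Zariski's lemma in commutative algebra \cite{LIPMAN}.

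The last section deals with homology. Relations which mix old and new arrows are not covered, see Remark \ref{mixed}. We also leave open the solvability of $\HH^1(A)$ when $A$ is infinite dimensional and the characteristic is two.

The field $k$ is arbitrary. Dimensions and unadorned tensor products are over $k$, and $V'$ is the dual of a vector space $V$.

\section{Adding new arrows and new relations}\label{adding}

Let $Q$ be a finite quiver with vertex set $Q_0$ and with source and target maps $s,t$. Paths are composed from right to left, and $E=kQ_0$. An ideal of $kQ$ is \emph{admissible} if it is spanned by combinations of paths of length at least two and contains all long enough paths. The quotient is then a \emph{bound quiver algebra}. An ideal is \emph{homogeneous} if it is generated by elements which are homogeneous for the length, of length at least two. The zero ideal is homogeneous.

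Let $F$ be a finite set of new arrows between vertices of $Q$. We regard $F$ as a quiver with vertex set $Q_0$, and $Q_F$ is the quiver with the old and the new arrows. The set of connected components of a quiver is denoted by $\pi_0$. Throughout,
$$B=kQ/I,\qquad C=kF/L,\qquad A=kQ_F/\langle I,L\rangle,$$
where \emph{each of the ideals $I$ and $L$ is admissible or homogeneous}. If $L=0$ we write $A=B_F$. The roles of $B$ and $C$ are symmetric, and each definition or statement about $B$ will also be used for $C$.

We grade $B$ either by placing all its arrows in degree $0$, which we allow if $I$ is admissible, or by placing them in degree $1$, which we allow if $I$ is homogeneous. We do likewise for $C$, and $A$ inherits a grading. The homogeneous components of $B$ and $C$ are finite dimensional.

Let $J\subset B$, $K\subset C$ and $\mathfrak J\subset A$ be the ideals generated by the arrows. We have $\bigcap_nJ^n=0$. Hence $yBy$ has no non trivial idempotent, and $By$ is an indecomposable module for each vertex $y$.

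The algebra $A$ is the coproduct of $B=E\oplus J$ and $C=E\oplus K$ over $E$. Its product identifies it with the direct sum of $E$ and of all the tensor products over $E$ of alternating copies of $J$ and $K$, see \cite{BERGMAN}. We write these tensor products by juxtaposition. A \emph{letter} is a non zero element of some $yJx$ or $yKx$, and a \emph{word} is a product of composable letters taken alternately in $J$ and in $K$. For $m\geq1$ put
$$U_B^m=K(JK)^{m-1},\qquad U_C^m=J(KJ)^{m-1},\qquad U_B=\bigoplus_{m\geq 1}U_B^m,\qquad U_C=\bigoplus_{m\geq 1}U_C^m.$$
There is a decomposition of $B$-bimodules
\begin{equation}\label{dec}
A=B\oplus BU_BB,\qquad BU_BB=\bigoplus_{x,y\in Q_0}(By\otimes xB)\otimes yU_Bx.
\end{equation}
Here $\theta\otimes u$, for $\theta=\sum p_i\otimes q_i$, corresponds to $\theta[u]=\sum p_iuq_i$. In particular $A/B$ is a projective $B$-bimodule, and $A$ is projective as a left and as a right $B$-module.

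For a bimodule $Y$ over an algebra $R$, let $Y^R$ be the space of elements which commute with $R$. The center of $R$ is $ZR$. The \emph{closed} words of even length span the spaces
$$W_m=\big((JK)^m\big)^E\quad\mbox{and}\quad \overline W_m=\big((KJ)^m\big)^E\qquad (m\geq1).$$
Moving the leftmost letter to the right end gives bijections $W_m\to\overline W_m$ and $\overline W_m\to W_m$, both denoted by $\rot$. Once bases of the spaces $yJx$ and $yKx$ are chosen, the closed words in these bases form bases of $W_m$ and $\overline W_m$, which $\rot$ exchanges. Since $Q_0$ is finite, $A$ is finite dimensional if and only if $B$ and $C$ are so and all the $W_m$ vanish.

\begin{defi}
A \emph{junction} is a vertex incident both to an old arrow and to a new arrow. The set of junctions is $X$, and $\eta=\sum_{v\in X}v$.
\end{defi}

We recall from \cite{CLMSS} the terminology for $B_F$, with $B$ a bound quiver algebra. A \emph{relative path} of length $|\gamma|=n\geq1$ is a sequence $\gamma=(a_n,\dots,a_1)$ of new arrows such that
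$$\dim\gamma=\prod_{i=1}^{n-1}\dim s(a_{i+1})Bt(a_i)$$
is not zero. Its source is $s(\gamma)=s(a_1)$ and its target is $t(\gamma)=t(a_n)$. It is a \emph{relative cycle} if $s(\gamma)Bt(\gamma)\neq0$. The space $U_B$ is the direct sum over the relative paths of the spaces $a_nBa_{n-1}\cdots Ba_1$, which have dimension $\dim\gamma$. So $B_F$ is finite dimensional exactly when there is no relative cycle.

\section{Short exact sequence}

Let $\Der_E(A,Y)$ be the space of derivations $A\to Y$ which vanish on $E$. As $E$ is separable, $\H^1(A,Y)$ is its quotient by the inner derivations given by $Y^E$, and the same holds for $B$ and $C$. A derivation of $kQ_F$ vanishing on $E$ may be prescribed freely on the arrows, and it passes to $A$ when it kills $I$ and $L$. Therefore
\begin{equation}\label{der}
\Der_E(A,Y)=\Der_E(B,Y)\oplus\Der_E(C,Y).
\end{equation}
The next result is the beginning of the sequence of \cite{DICKS}.

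\begin{prop}\label{ses}
There is an exact sequence of graded vector spaces
$$0\to A^E/(A^B+A^C)\stackrel{\iota}{\to}\HH^1(A)\to\H^1(B,A)\oplus\H^1(C,A)\to0,$$
where $\iota(w)$ is the class of the derivation which is zero on $B$ and is $c\mapsto cw-wc$ on $C$.
\end{prop}
\begin{proof}
The restriction map is onto by (\ref{der}). A class in its kernel has a representative which vanishes on $B$ and is inner on $C$, so it is some $\iota(w)$. Finally $\iota(w)=0$ if and only if there is $z\in A^E$ with $z\in A^B$ and $w-z\in A^C$.
\end{proof}

For vertices $x$ and $y$ we put
$$\Theta^i_B(y,x)=\H^i(B,By\otimes xB),\qquad\mbox{so that}\qquad\Theta_B^0(y,x)=(By\otimes xB)^B.$$
If $B$ is finite dimensional, let $P_y=By$ and $I_x=(xB)'$. Then $By\otimes xB=\Hom_k(I_x,P_y)$, and by \cite[p.~170]{CE}
$$\Theta^i_B(y,x)=\Ext^i_B(I_x,P_y).$$

\begin{lemm}\label{coeff}
Let $N_B$ be the direct sum of the spaces $vU_Bv$, for $v$ an isolated vertex of $Q$, and let $S_B^m=\bigoplus_{x,y\in X}\Theta^0_B(y,x)\otimes yU_B^mx$. Then
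\begin{align*}
A^B&=ZB\oplus N_B\oplus\bigoplus_{m\geq1}S_B^m,\\
\H^1(B,A)&=\HH^1(B)\oplus\bigoplus_{x,y\in X}\Theta^1_B(y,x)\otimes yU_Bx.
\end{align*}
\end{lemm}
\begin{proof}
As $B$ is finitely generated, $\H^0(B,-)$ and $\H^1(B,-)$ commute with direct sums, and we apply them to (\ref{dec}). If $yU_Bx\neq0$, then $x$ and $y$ are incident to new arrows. So either both are junctions, or one of them, say $y$, is isolated in $Q$. In the latter case $By=ky$. No old arrow ends at $y$, hence $\Der_E(B,ky\otimes xB)=0$. An invariant $\theta$ satisfies $\theta=y\theta=\theta y$. Thus $\Theta_B^0(y,x)$ is zero if $x\neq y$, and it is spanned by $y\otimes y$ if $x=y$.
\end{proof}

\section{Center}

\begin{defi}\label{rho}
We denote by $Z^\circ_B$ the kernel and by $\Gamma_B$ the cokernel of
$$\rho_B:ZB\cap J\longrightarrow\bigoplus_{v\in X}vJv,\qquad z\mapsto\eta z.$$
For $x,y\in X$, we denote by $\Theta^\circ_B(y,x)$ the kernel and by $\Gamma_B(y,x)$ the cokernel of
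$$\rho_B(y,x):\Theta^0_B(y,x)\longrightarrow\bigoplus_{v\in X}vJy\otimes xBv,$$
the map which discards the component in $y\otimes xB$ and multiplies by $\eta$.
\end{defi}

We will see that $\Theta_B^\circ(y,x)=\{\theta\mid\eta\theta=0\}$. For $B$ finite dimensional, this is the space of morphisms $I_x\to P_y$ whose image has no composition factor at a junction.

\begin{defi}
Let $x,y\in X$. There is a \emph{$B$-passage} from $y$ to $x$ if $By$ is finite dimensional, $By\simeq(xB)'$ and $\dim\eta By=2$. In other words $By$ is a non simple projective-injective module with socle at $x$, and its only composition factors at junctions are its top and its socle. We fix a generator of this socle in $xJy$, and call it the \emph{letter} of the passage.

A \emph{Nakayama cycle} $\sigma$ of \emph{level} $m_\sigma=m\geq1$ is a family of junctions $(y_i,x_i)_{i\in\mathbb Z/m}$, up to a shift of the indices, such that the $y_i$ are distinct and there are a $B$-passage from $y_i$ to $x_i$ and a $C$-passage from $x_i$ to $y_{i+1}$. The product of the letters of these passages is a closed word $w_\sigma$. The set of Nakayama cycles is $\Sigma$.
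\end{defi}

At most one $B$-passage starts at a given vertex, and at most one ends there. So $\Sigma$ is the set of cycles of a partial injection of $X$, and it is finite. It is empty if $A$ is finite dimensional.

\begin{theo}\label{center}
For each $\sigma\in\Sigma$ there is a homogeneous central element $z_\sigma\in\mathfrak J$ such that $\eta z_\sigma$ is the sum of the $2m_\sigma$ rotations of $w_\sigma$. It generates a polynomial ring, and
$$ZA=k^{\pi_0(Q_F)}\ \oplus\ Z^\circ\ \oplus\ \bigoplus_{\sigma\in\Sigma}z_\sigma k[z_\sigma],$$
where
$$Z^\circ=Z^\circ_B\oplus Z^\circ_C\oplus\bigoplus_{x,y\in X}\Big(\Theta^\circ_B(y,x)\otimes yU_Bx\ \oplus\ \Theta^\circ_C(y,x)\otimes yU_Cx\Big).$$
\end{theo}

We need two lemmas. Let $\theta=\sum p_i\otimes q_i\in\Theta^0_B(y,x)$, where the $p_i$ are linearly independent, as well as the $q_i$. Since $b\theta=\theta b$ for $b\in B$, the span $P_\theta$ of the $p_i$ is a left ideal and the span $R_\theta$ of the $q_i$ is a right ideal. Moreover
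$$\widehat\theta:(xB)'\to By,\qquad\varphi\mapsto\sum\varphi(q_i)p_i$$
is a morphism of modules, which induces an isomorphism $R_\theta'\simeq P_\theta$.

\begin{lemm}\label{lead}
Let $x,y\in X$ and $\theta\in\Theta_B^0(y,x)$. Then
$$\theta=\ell\otimes x+y\otimes\ell+\theta^+\qquad\mbox{with }\ell=\ell(\theta)\in xJy\mbox{ and }\theta^+\in Jy\otimes xJ.$$
We have $\ell\neq0$ if and only if $\widehat\theta$ is an isomorphism. In this case $By$ is finite dimensional, $\ell$ spans its socle, and $J\ell=0=\ell J$.
\end{lemm}
\begin{proof}
If $\theta\in Jy\otimes xJ$, then $\ell=0$ and $\widehat\theta$ is not onto. Otherwise $R_\theta\not\subset xJ$ or $P_\theta\not\subset Jy$. We claim that $R_\theta=xB$ and $P_\theta=By$.

By left-right symmetry we may assume that $R_\theta$ contains $x+j$ with $j\in xJ$. As $R_\theta$ is finite dimensional, $R_\theta J^n\subset R_\theta\cap J^n=0$ for large $n$. Then $xJ^n\subset jJ^n\subset xJ^{n+1}$, whence $xJ^n\subset\bigcap_iJ^i=0$. Nakayama's lemma now gives $R_\theta=xB$. So $P_\theta\simeq(xB)'$ is an injective submodule of the indecomposable module $By$, and the claim follows. In particular $\widehat\theta$ is an isomorphism of finite dimensional modules.

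Write $\theta=\lambda\,y\otimes x+\ell\otimes x+y\otimes r+\theta^+$ with $\lambda\in k$, $\ell\in Jy$ and $r\in xJ$. The socle of $(xB)'$ is spanned by the coefficient of $x$. Its image $\lambda y+\ell$ lies in $xBy$ and spans the socle of $By$. If $\lambda\neq0$, then $x=y$ and $\dim By=\dim xB=1$, so that $y$ is isolated in $Q$. This is impossible for a junction. Hence $\lambda=0$, $\ell\neq0$ and $J\ell=0$. Symmetrically $rJ=0$.

Right multiplication by an element of $yJy$ is a nilpotent endomorphism of $By$, so it kills the simple socle. Thus $\ell Jy=0$. The equality $\ell\theta=\theta\ell$ now reads $\ell\otimes r=\ell\otimes\ell$, and $r=\ell$.
\end{proof}

\begin{lemm}\label{passage}
Let $x,y\in X$ and $\widetilde\Theta_B(y,x)=\{\theta\in\Theta_B^0(y,x)\mid\eta\theta^+=0\}$. The restriction of $\ell$ to $\widetilde\Theta_B(y,x)$ has kernel $\Theta_B^\circ(y,x)=\{\theta\mid\eta\theta=0\}$. Its image is the socle of $By$ if there is a $B$-passage from $y$ to $x$, and is zero otherwise.
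\end{lemm}
\begin{proof}
We have $\rho_B(y,x)(\theta)=\ell\otimes x+\eta\theta^+$ and $\eta\theta=\ell\otimes x+y\otimes\ell+\eta\theta^+$, which proves the first assertion.

If $\widehat\theta$ is an isomorphism, the tensor $\eta\theta=\theta\eta$ has rank $\dim\eta By=\dim xB\eta$. If moreover $\eta\theta^+=0$, this rank is two, and there is a passage. Conversely, given a passage, choose $\theta$ such that $\widehat\theta$ is an isomorphism. Then $\eta Jy=k\ell=xJ\eta$. Since $\theta^+$ commutes with $E$, we get $\eta\theta^+=\mu\,\ell\otimes\ell$ for some $\mu\in k$. This element commutes with $E$ and is killed by $J$ on both sides, so it belongs to $\Theta_B^0(y,x)$. Subtracting it from $\theta$ provides an element of $\widetilde\Theta_B(y,x)$ with the same $\ell$.
\end{proof}

We now prove Theorem \ref{center}.

\medskip
\begin{proof}
The map $A^B\oplus A^C\to A^E$, $(z,z')\mapsto z-z'$, has kernel $ZA$ and cokernel $A^E/(A^B+A^C)$. If $v$ is isolated in $Q$ then $v\mathfrak Jv=vU_Bv$, and similarly for $F$. Hence
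$$A^E=E\oplus\eta\mathfrak J^E\oplus N_B\oplus N_C.$$
By Lemma \ref{coeff}, $N_B\oplus N_C$ is also a summand of $A^B\oplus A^C$, and it is mapped isomorphically onto its copy in $A^E$. Dividing by it changes neither the kernel nor the cokernel. We obtain a map
$$\Phi:ZB\oplus ZC\oplus\bigoplus_{m\geq1}(S_B^m\oplus S_C^m)\longrightarrow E\oplus\eta\mathfrak J^E.$$
If $z\in ZA\cap\mathfrak J$ corresponds to $(\xi,\xi')\in\Ker\Phi$, then $\eta z=\eta\xi$.

The target of $\Phi$ is the direct sum of $E\oplus\eta J^E\oplus\eta K^E$ and of the spaces $Y_B^m\oplus Y_C^m$ for $m\geq1$, where
\begin{equation}\label{Y}
Y_B^m=\eta(JU_B^mB)^E=\bigoplus_{x,y\in X}\Big(\bigoplus_{v\in X}vJy\otimes xBv\Big)\otimes yU_B^mx.
\end{equation}
By Lemma \ref{lead}, for $\theta\otimes u\in S_B^m$ we have
\begin{equation}\label{thetau}
\theta[u]=\ell u+u\ell+\theta^+[u]\ \in\ W_m\oplus\overline W_m\oplus(JK)^mJ.
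\end{equation}
Consequently $\Phi$ is the direct sum of a map $\Phi_0$ defined on $ZB\oplus ZC$ and of maps $\Phi_m:S_B^m\oplus S_C^m\to Y_B^m\oplus Y_C^m$.

\emph{The map $\Phi_0$.} Computing commutators with the arrows modulo $J^2$ shows that $ZB=k^{\pi_0(Q)}\oplus(ZB\cap J)$. So $\Phi_0$ is the direct sum of $\rho_B$, of $-\rho_C$, and of a map $k^{\pi_0(Q)}\oplus k^{\pi_0(F)}\to E$ with kernel $k^{\pi_0(Q_F)}$.

\emph{The map $\Phi_m$.} Let $(\xi,\xi')\in S_B^m\oplus S_C^m$. The component of $\Phi_m(\xi,\xi')$ in $(JK)^mJ$ vanishes if and only if $\xi\in\bigoplus\widetilde\Theta_B(y,x)\otimes yU_B^mx$. Assume this, and the analogous condition on $\xi'$. By (\ref{thetau}),
$$\eta\xi=w+\rot\,w\qquad\mbox{and}\qquad\eta\xi'=w'+\rot\,w'$$
with $w\in W_m$ and $w'\in\overline W_m$. Choose bases of the spaces $yJx$ and $yKx$ containing the letters of the passages. By Lemma \ref{passage}, the map $\xi\mapsto w$ has kernel $\bigoplus\Theta^\circ_B(y,x)\otimes yU_B^mx$, and its image is spanned by the closed basis words whose leftmost letter is the letter of a $B$-passage. The same holds for $\xi'\mapsto w'$.

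Now $(\xi,\xi')\in\Ker\Phi_m$ if and only if $w'=\rot\,w$ and $w=\rot\,w'$. In this case $w$ is fixed by $\rot^2$, and the two leftmost letters of each of its words are letters of passages. Hence so are all their letters. Conversely, each such $w$ comes from an element of $\Ker\Phi_m$.

A closed word of $W_m$ made of letters of passages runs $m/m_\sigma$ times around a Nakayama cycle $\sigma$. For a given $\sigma$ with $m_\sigma\mid m$, these words form one orbit of $\rot^2$. Therefore
\begin{equation}\label{kerm}
\Ker\Phi_m=\bigoplus_{x,y\in X}\Big(\Theta^\circ_B(y,x)\otimes yU_B^mx\oplus\Theta^\circ_C(y,x)\otimes yU_C^mx\Big)\ \oplus\bigoplus_{\sigma\,:\ m_\sigma\mid m}k\,z_{\sigma,m},
\end{equation}
where $z_{\sigma,m}$ is homogeneous and $\eta z_{\sigma,m}$ is the sum of the $2m_\sigma$ rotations of $w_\sigma^{m/m_\sigma}$.

Put $z_\sigma=z_{\sigma,m_\sigma}$. The product of two distinct rotations of $w_\sigma$ is zero: either they are based at different vertices, or the product contains two adjacent letters of passages of the same algebra. Hence $\eta z_\sigma^j=(\eta z_\sigma)^j=\eta z_{\sigma,jm_\sigma}$. By (\ref{kerm}) and the description of $\Phi_0$, the kernel of $z\mapsto\eta z$ on $ZA\cap\mathfrak J$ is $Z^\circ$. So the $z_\sigma^j$ with $j\geq1$ form a basis of a complement of $Z^\circ$ in $ZA\cap\mathfrak J$.
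\end{proof}

\section{First Hochschild cohomology}

We put
$$\beta=|Q_0|-|\pi_0(Q)|-|\pi_0(F)|+|\pi_0(Q_F)|,$$
where isolated vertices count as components. For $x,y\in X$ let
$$\mathcal H_B(y,x)=\Theta^1_B(y,x)\oplus\Gamma_B(y,x).$$
This space depends only on $B$ and on the set $X$.

\begin{theo}\label{main}
There is an isomorphism of graded vector spaces
\begin{align*}
\HH^1(A)\ \simeq\ \ &\HH^1(B)\ \oplus\ \HH^1(C)\ \oplus\ k^\beta\ \oplus\ \Gamma_B\ \oplus\ \Gamma_C\\
&\oplus\bigoplus_{x,y\in X}\Big(\mathcal H_B(y,x)\otimes yU_Bx\ \oplus\ \mathcal H_C(y,x)\otimes yU_Cx\Big)\\
&\oplus\ \bigoplus_{\sigma\in\Sigma}z_\sigma k[z_\sigma].
\end{align*}
\end{theo}

If $A$ is finite dimensional, the last line is absent. In this case $\dim yU_Bx$ is an entry of $\mathbf K(1-\mathbf J\mathbf K)^{-1}$, where $\mathbf J=(\dim yJx)$ and $\mathbf K=(\dim yKx)$.

Next we state the result for $L=0$. Let $B$ be a bound quiver algebra placed in degree $0$, and let the new arrows have degree $1$. Let $\eta_F$ be the sum of the vertices incident to a new arrow, and let
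$$d=|\pi_0(Q)|-|\pi_0(Q_F)|+\dim\eta_F(ZB\cap J).$$
For a relative path $\gamma$, put
$$p(\gamma)=\sum_{a\in F}\dim t(a)Bt(\gamma)\ \dim s(\gamma)Bs(a),$$
and let $r(\gamma)$ be the rank of the restriction map
$$\Hom_B(I_{s(\gamma)},P_{t(\gamma)})\longrightarrow\Hom_k(\eta_FI_{s(\gamma)},\eta_FP_{t(\gamma)}).$$
Let $\Sigma_F$ consist of the Nakayama cycles, together with the connected components of $Q_F$ which are oriented cycles of new arrows. For $\sigma\in\Sigma_F$, let $|\sigma|$ be the number of new arrows along $\sigma$. Note that the passages of $kF$ are the components of $F$ which are linearly oriented paths whose junctions are exactly their two ends.

\begin{theo}\label{series}
Let $B$ be a bound quiver algebra and let $F$ be any finite set of new arrows. Then
\begin{align*}
\sum_{n\geq-1}\dim&\HH^1(B_F)_n\,T^n=\dim\HH^1(B)-d+T^{-1}\sum_{a\in F}\dim t(a)Bs(a)\\
&+\sum_\gamma\dim\gamma\ \Big(T^{-1}p(\gamma)+\dim\Ext^1_B(I_{s(\gamma)},P_{t(\gamma)})-r(\gamma)\Big)T^{|\gamma|}\\
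&+\sum_{\sigma\in\Sigma_F}\frac{T^{|\sigma|}}{1-T^{|\sigma|}},
\end{align*}
where $\gamma$ runs over the relative paths. This series is a rational function of $T$.
\end{theo}

We give a corollary and some examples before the proofs. The corollary shows that in \cite[Corollary 4.3]{CLMSS} the $\Hom$ term always cancels against a part of the center.

\begin{coro}
Let $B$ be a bound quiver algebra, and let $a$ be a new arrow from $e$ to $f$ with $eBf=0$. Then
\begin{align*}
\dim\HH^1(B_{\{a\}})-\dim\HH^1(B)=\ &\dim fBe+\dim fBf\,\dim eBe\\
&+\dim\Ext^1_B(I_e,P_f)-d.
\end{align*}
\end{coro}
\begin{proof}
The only relative path is $a$, and $\Sigma_F$ is empty. Since $eP_f=0$ and $fI_e=0$, we have $r(a)=0$.
\end{proof}

\begin{exam}\rm
Let $Q$ be the square with arrows $u_i:f\to i$ and $v_i:i\to e$ for $i=1,2$, and let $a$ be a new arrow from $e$ to $f$. For both ideals below, $a$ is a relative cycle and $d=0$. There is one relative path $\gamma$ of each length, with $\dim\gamma=p(\gamma)=1$.
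\begin{itemize}
\item Let $I=\langle v_1u_1-v_2u_2\rangle$. Then $\HH^1(B)=0$ and $P_f\simeq I_e$. So $r(\gamma)=1$, the $\Ext$ group vanishes, and there is one Nakayama cycle. The center of $B_F$ is the polynomial ring on $av_1u_1+v_1u_1a+u_1av_1+u_2av_2$, and the series is $1/(1-T)$.
\item Let $I=\langle v_2u_2\rangle$. Then $\HH^1(B)$ and $\Ext^1_B(I_e,P_f)$ are one dimensional, and $\Theta_B^0(f,e)$ is spanned by $u_2\otimes v_2$. So $r(\gamma)=0$ and there is no Nakayama cycle. The center has basis $1$ and the $u_2(av_1u_1)^nav_2$ for $n\geq0$, and the series is $2/(1-T)$.
\end{itemize}
\end{exam}

\begin{exam}\rm
Let $B$ and $C$ be bound quiver algebras whose quivers are connected apart from isolated vertices. Suppose that $X=\{e,f\}$, where $e$ is a source and $f$ is a sink of $Q_F$. Let $n_B$ and $n_C$ be the numbers of old and of new arrows from $e$ to $f$. Here $\beta=1$, the spaces $\Gamma_B$ and $\Gamma_B(f,e)$ vanish, and $\dim\Theta^1_B(f,e)=n_B$. Hence
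$$\dim\HH^1(A)=\dim\HH^1(B)+\dim\HH^1(C)+1+n_B\dim fCe+n_C\dim fBe.$$
This agrees with the formula for toupie algebras recalled in \cite[Section 4]{CLMSS}.
\end{exam}

\begin{rema}\label{mixed}\rm
Theorem \ref{main} does not extend to relations which mix old and new arrows. Let $B=kQ$, where $Q$ has an isolated vertex $0$ and one arrow from each of the vertices $1,2$ to each of the vertices $3,4$. Then $\dim\HH^1(B)=1$. Add arrows $0\to1$ and $0\to2$, and make the two resulting squares commute. The derivations vanishing on $E$ form a space of dimension $4$, as do the inner ones. So even the summand $\HH^1(B)$ is lost.
\end{rema}

We now prove Theorem \ref{main}.

\medskip
\begin{proof}
By Proposition \ref{ses} and Lemma \ref{coeff}, it remains to compute
$$A^E/(A^B+A^C)=\bigoplus_{m\geq0}\Coker\Phi_m.$$
The description of $\Phi_0$ gives $\Coker\Phi_0\simeq k^\beta\oplus\Gamma_B\oplus\Gamma_C$.

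Let $m\geq1$. In view of (\ref{Y}), the maps $\rho_B(y,x)\otimes1$ and $\rho_C(y,x)\otimes1$ add up to a map $\Psi_m$ with the same source and the same target as $\Phi_m$. Both maps preserve the grading, and the homogeneous components of the source and of the target are finite dimensional. So in each degree
$$\dim\Coker\Phi_m-\dim\Coker\Psi_m=\dim\Ker\Phi_m-\dim\Ker\Psi_m.$$
The first summand of (\ref{kerm}) is $\Ker\Psi_m$. We infer that
$$\Coker\Phi_m\simeq\bigoplus_{x,y\in X}\Big(\Gamma_B(y,x)\otimes yU_B^mx\oplus\Gamma_C(y,x)\otimes yU_C^mx\Big)\ \oplus\bigoplus_{\sigma\,:\ m_\sigma\mid m}k\,z_\sigma^{m/m_\sigma}.$$
Summing over $m$ ends the proof.
\end{proof}

Next we prove Theorem \ref{series}.

\medskip
\begin{proof}
Let $A=B_F$ and $C=kF$. By (\ref{der}), the sequence
$$0\to ZA\to A^B\to\bigoplus_{a\in F}t(a)As(a)\to\HH^1(A)\to\H^1(B,A)\to0$$
is exact, as in \cite{CLMSS}. An element of degree $n$ of the third term is a derivation of degree $n-1$. By (\ref{dec}), this term accounts for the two summands of the formula which contain $T^{-1}$. The last term accounts for $\HH^1(B)$ and the $\Ext$ groups. We are left with $A^B/ZA$.

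We first evaluate the part of $Z^\circ$ which comes from $C$. Let $\theta\in\Theta_C^0(y,x)$ be non zero, with $x,y\in X$. As $kF$ is hereditary, $R_\theta$ is projective. Then $P_\theta$ is injective, so that $P_\theta=Cy$ and $y\theta\neq0$. Hence $\Theta_C^\circ(y,x)=0$.

The center of the path algebra of a connected quiver is $k$, except for an oriented cycle, where it is the polynomial ring on the sum of the rotations of the cycle. So $Z_C^\circ$ is the sum of the augmentation ideals of these rings, over the components of $F$ which are oriented cycles without junctions. Together with the Nakayama cycles, they contribute $\sum_{\sigma\in\Sigma_F}T^{|\sigma|}/(1-T^{|\sigma|})$ to the series of $ZA$.

Next, $A^B$ is the direct sum of $ZB$ and of the spaces $\Theta^0_B(y,x)\otimes yU_Bx$, for $x$ and $y$ incident to new arrows. The quotient of $ZB$ by $k^{\pi_0(Q_F)}\oplus Z_B^\circ$ has dimension $d$. If $x,y\in X$, the kernel of $\theta\mapsto\eta_F\theta$ on $\Theta^0_B(y,x)$ is $\Theta^\circ_B(y,x)$. Otherwise this kernel is zero, by the proof of Lemma \ref{coeff}. For $y=t(\gamma)$ and $x=s(\gamma)$, the rank of this map is $r(\gamma)$. By Theorem \ref{center}, the series of $A^B/ZA$ is therefore
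$$d+\sum_\gamma\dim\gamma\ r(\gamma)\,T^{|\gamma|}-\sum_{\sigma\in\Sigma_F}\frac{T^{|\sigma|}}{1-T^{|\sigma|}},$$
and the formula follows.

Finally let $\Lambda=(\dim s(a)Bt(a'))_{a,a'\in F}$. The sum of the terms $\dim\gamma\,T^{|\gamma|}$ over the relative paths with first arrow $a'$ and last arrow $a$ is the entry $(a,a')$ of $T(1-T\Lambda)^{-1}$. This proves the rationality.
\end{proof}

\section{Lie structure}

In this section $B$ is a bound quiver algebra. Following \cite{CLMS}, an arrow is \emph{inert} if $I$ has a set of generators in which this arrow does not occur. This depends on the presentation, and we first give an intrinsic count of such arrows.

\begin{defi}
Let $\varepsilon:By\otimes xB\to k$ be the coefficient of $y\otimes x$. We denote by $g_B(y,x)$ the dimension of the space of linear forms $\varepsilon D$, for $D\in\Der_E(B,By\otimes xB)$.
\end{defi}

Such a form vanishes on $E+J^2$, and on every arrow which does not go from $x$ to $y$.

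\begin{lemm}\label{zariski}
Let $D\in\Der_E(B,By\otimes xB)$, and let $\alpha$ be an arrow with $\varepsilon D(\alpha)\neq0$. Put $\overline B=B/B\alpha B$. There is an isomorphism $\overline B_{\{\alpha\}}\simeq B$ which fixes the vertices. In particular $\alpha$ is not a loop.
\end{lemm}
\begin{proof}
The endomorphism of the bimodule $By\otimes xB$ given by $y\otimes x\mapsto D(\alpha)$ is onto by Nakayama's lemma, hence it is invertible. So we may assume that $D(\alpha)=y\otimes x$. Let $H=B\alpha B$ and $Y=\overline By\otimes xB$, and let $\partial:B\to Y$ be the derivation induced by $D$. Since $HY=0$, the restriction of $\partial$ to $H$ is a morphism of right $B$-modules.

Choose $b_1,\dots,b_n\in By$ lifting a basis of $\overline By$. We have $\partial(b_i\alpha)\in\overline b_i\otimes x+YJ$, so $\partial(H)=Y$ by Nakayama's lemma. Also $H=\sum b_i\alpha B+H^2$, so $H=\sum b_i\alpha B$ by the same lemma. Hence $\dim H\leq n\dim xB=\dim Y$, and $\partial:H\to Y$ is bijective.

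It follows that $B=B_1\oplus H$, where $B_1=\Ker\partial$ is a subalgebra which contains $E$ and is isomorphic to $\overline B$. For $b_1\in B_1y$ and $b\in xB$ we have $\partial(b_1\alpha b)=\overline b_1\otimes b+b_1\alpha\,\partial(b)=\overline b_1\otimes b$. Thus the map $B_1y\otimes xB\to H$ given by $b_1\otimes b\mapsto b_1\alpha b$ is bijective. By iteration, for all $j$,
$$B=B_1\oplus B_1\alpha B_1\oplus\cdots\oplus(B_1\alpha)^jB_1\oplus(B_1\alpha)^{j+1}B,$$
and each summand is the tensor product over $E$ of its factors. The last one is zero for large $j$. So $(B_1)_{\{\alpha\}}\to B$ is bijective. As $B$ is finite dimensional, $\alpha$ is not a loop.
\end{proof}

\begin{prop}\label{core}
There are a bound quiver algebra $B_0$ with $g_{B_0}=0$, a set of new arrows $G_B$, and an isomorphism $B\simeq(B_0)_{G_B}$ which fixes the vertices. For any such decomposition, $G_B$ has $g_B(y,x)$ arrows from $x$ to $y$. This is the largest number of inert arrows from $x$ to $y$ in a presentation of $B$.
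\end{prop}
\begin{proof}
The existence follows from Lemma \ref{zariski}, by induction on the number of arrows. Suppose that $B=R_G$ for a bound quiver algebra $R$ and a set of new arrows $G$. By (\ref{der}), a derivation $D$ can be chosen freely on $G$, independently of its restriction to $R$. The $R$-bimodule $Ry\otimes xR$ is a retract of $By\otimes xB$, compatibly with $\varepsilon$. Hence $g_B(y,x)$ is the sum of $g_R(y,x)$ and of the number of arrows of $G$ from $x$ to $y$. The remaining assertions follow.
\end{proof}

A finite dimensional Lie algebra $\mathfrak g$ has a chain of subalgebras, each an ideal of the next, whose quotients are simple or one dimensional. Let $[\mathfrak g]$ be the formal sum of the isomorphism classes of the non abelian quotients. By the Jordan--H\"older theorem, it is well defined and additive on short exact sequences. It is zero if and only if $\mathfrak g$ is solvable. In characteristic zero it lists the simple ideals of a Levi factor.

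\begin{theo}\label{lie}
Suppose that $A$ is finite dimensional. Let $B_0$ and $C_0$ be as in Proposition \ref{core}, and let $n(y,x)=g_B(y,x)+g_C(y,x)$. Then
$$[\HH^1(A)]=[\HH^1(B_0)]+[\HH^1(C_0)]+\sum_{x,y\in Q_0}[\mathfrak{gl}_{n(y,x)}(k)].$$
In characteristic zero, a Levi factor of $\HH^1(A)$ is thus the product of Levi factors of $\HH^1(B_0)$ and $\HH^1(C_0)$, and of the $\mathfrak{sl}_{n(y,x)}(k)$ for $n(y,x)\geq2$.
\end{theo}

\begin{prop}\label{witt}
Let $C$ be a bound quiver algebra or $C=kF$. If $A$ is infinite dimensional, then $\HH^1(A)$ contains linearly independent classes $\delta_1,\delta_2,\dots$ such that $[\delta_m,\delta_n]=(n-m)\delta_{m+n}$.
\end{prop}

\begin{coro}\label{solvable}
Let $C$ be a bound quiver algebra or $C=kF$, and suppose that the characteristic is not two. Then $\HH^1(A)$ is solvable if and only if $A$ is finite dimensional, $\HH^1(B)$ and $\HH^1(C)$ are solvable, and $g_B(y,x)g_C(y,x)=0$ for all vertices $x,y$.

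In particular $\HH^1(B_F)$ is solvable if and only if the following hold:
\begin{itemize}
\item $\HH^1(B)$ is solvable,
\item there is no relative cycle,
\item no new arrow is parallel to another new arrow, or to an arrow which is inert in some presentation of $B$.
\end{itemize}
\end{coro}
\begin{proof}
The integers $n-m$ and $(n-1)-(m+1)$ are not both zero in $k$. So if a Lie subalgebra contains the $\delta_n$ of Proposition \ref{witt} for all large $n$, then so does its derived algebra. Thus $\HH^1(A)$ is not solvable when $A$ is infinite dimensional.

If $A$ is finite dimensional, we apply Theorem \ref{lie} to $A$, and also to $B$ and to $C$ with no arrows added. It remains to note that $\mathfrak{gl}_n(k)$ is solvable only for $n\leq1$. For $C=kF$ we have $C_0=E$ and $G_C=F$.
\end{proof}

\begin{exam}\rm
Let $Q$ have arrows $u,v:1\to2$ and $w:2\to3$, and let $I=\langle wu-wv\rangle$. No arrow is inert in this presentation, but $g_B(2,1)=1$. The algebra $B_0$ is given by two consecutive arrows with zero product, so $\HH^1(B_0)=0$ and $\HH^1(B)$ is solvable. In characteristic zero, adding $n\geq1$ arrows from $1$ to $2$ produces the Levi factor $\mathfrak{sl}_{n+1}(k)$. Adding $n\geq2$ arrows from $2$ to $3$ instead produces $\mathfrak{sl}_n(k)$.
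\end{exam}

The proof of Theorem \ref{lie} uses the following ideal. For a bound quiver algebra $R$ with radical $\mathfrak r$, let $\mathfrak d(R)=\Der_E(R,R)$. Let $\mathfrak p(R)$ be the subspace of the composites $fD$, where $P$ is a projective $R$-bimodule, $D\in\Der_E(R,P)$, and $f:P\to R$ is a morphism of bimodules.

\begin{lemm}\label{ideal}
The space $\mathfrak p(R)$ is a Lie ideal of $\mathfrak d(R)$, and it preserves $\mathfrak r$. If $\overline{\mathfrak p}(R)$ is its image in $\mathfrak{gl}(\mathfrak r/\mathfrak r^2)$, then
$$[\HH^1(R)]=[\mathfrak d(R)/\mathfrak p(R)]+[\overline{\mathfrak p}(R)].$$
\end{lemm}
\begin{proof}
We may take for $P$ a finite direct sum of bimodules $Ry\otimes xR$. For $\xi\in\mathfrak d(R)$, let $\xi_P$ act as $\xi\otimes1+1\otimes\xi$ on each summand. Then $\xi f-f\xi_P$ is a morphism of bimodules, $\xi_PD-D\xi$ is a derivation, and
$$[\xi,fD]=(\xi f-f\xi_P)D+f(\xi_PD-D\xi)\in\mathfrak p(R).$$

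If an arrow $\alpha$ is not a loop, then $fD(\alpha)\in t(\alpha)Rs(\alpha)\subset\mathfrak r$. If it is a loop, then $D(\alpha)\in\mathfrak rP+P\mathfrak r$ by Lemma \ref{zariski}, and again $fD(\alpha)\in\mathfrak r$.

The kernel of $\mathfrak p(R)\to\overline{\mathfrak p}(R)$ sends each $\mathfrak r^i$ into $\mathfrak r^{i+1}$, so it is nilpotent. The kernel of $\mathfrak d(R)\to\HH^1(R)$ is a quotient of the Lie algebra $R^E$, which is solvable since $[R^E,R^E]\subset\mathfrak r$. The formula follows.
\end{proof}

We now prove Theorem \ref{lie}.

\medskip
\begin{proof}
Let $G=G_B\sqcup G_C$. The algebra $A$ is the coproduct over $E$ of $B_0$, $C_0$ and $kG$. We apply (\ref{dec}) to the pair formed by $B_0$ and $(C_0)_G$. This gives $A=B_0\oplus M_B$, where $M_B=B_0UB_0$ is a projective $B_0$-bimodule and $U$ lies in the radical $\mathfrak r$ of $A$. Likewise $A=C_0\oplus M_C$. By (\ref{der}),
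$$\mathfrak d(A)=\mathfrak d(B_0)\oplus\mathfrak d(C_0)\oplus\mathfrak q,$$
$$\mathfrak q=\Der_E(B_0,M_B)\oplus\Der_E(C_0,M_C)\oplus\bigoplus_{a\in G}t(a)As(a),$$
and $\mathfrak d(B_0)\times\mathfrak d(C_0)$ is a Lie subalgebra of $\mathfrak d(A)$. We claim that
\begin{equation}\label{pA}
\mathfrak p(A)=\mathfrak p(B_0)\oplus\mathfrak p(C_0)\oplus\mathfrak q.
\end{equation}

Suppose that a derivation $B_0\to A$ factors through a projective $B_0$-bimodule $P$. Then its extension by zero on $C_0$ and $G$ factors through the projective $A$-bimodule $A\otimes_{B_0}P\otimes_{B_0}A$. The same holds for $C_0$. A derivation which vanishes on all the arrows except some $a\in G$ factors through $At(a)\otimes s(a)A$. This proves one inclusion.

Conversely, a projective $A$-bimodule is projective as a $B_0$-bimodule, and the projection $A\to B_0$ is a morphism of $B_0$-bimodules. So the component in $\mathfrak d(B_0)$ of an element of $\mathfrak p(A)$ lies in $\mathfrak p(B_0)$, and likewise for $C_0$. This proves (\ref{pA}). As a consequence there is an isomorphism of Lie algebras
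$$\mathfrak d(A)/\mathfrak p(A)\simeq\mathfrak d(B_0)/\mathfrak p(B_0)\times\mathfrak d(C_0)/\mathfrak p(C_0).$$

Write $\mathfrak r/\mathfrak r^2=V_B\oplus V_C\oplus V_G$, according to the arrows of $B_0$, $C_0$ and $G$. Since $g_{B_0}=0$, a derivation in $\Der_E(B_0,M_B)$ takes its values in $(\mathsf{rad}\,B_0)UB_0+B_0U(\mathsf{rad}\,B_0)\subset\mathfrak r^2$. So it acts as zero on $\mathfrak r/\mathfrak r^2$, and likewise for $C_0$.

By (\ref{pA}), the algebra $\overline{\mathfrak p}(A)$ therefore consists of the maps which act on $V_B$ as an element of $\overline{\mathfrak p}(B_0)$, on $V_C$ as an element of $\overline{\mathfrak p}(C_0)$, and on $V_G$ as an arbitrary morphism of $E$-bimodules $V_G\to\mathfrak r/\mathfrak r^2$. The morphisms $V_G\to V_B\oplus V_C$ form an abelian ideal, with quotient
$$\overline{\mathfrak p}(B_0)\times\overline{\mathfrak p}(C_0)\times\prod_{x,y}\mathfrak{gl}(yV_Gx).$$
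As $\dim yV_Gx=n(y,x)$, we conclude by applying Lemma \ref{ideal} to $A$, $B_0$ and $C_0$.
\end{proof}

Finally we prove Proposition \ref{witt}.

\medskip
\begin{proof}
Suppose first that $C=kF$ and that $F$ has an oriented cycle $w=a_l\cdots a_1$, which we take with distinct arrows. Let $\delta_n$ send $a_1$ to $a_1w^n$, and all the other arrows to zero. Then $\delta_n(w)=w^{n+1}$, and the bracket formula is checked on $a_1$. If $\sum\lambda_n\delta_n$ is inner, then $\sum\lambda_nw^{n+1}$ is a commutator in $A$, hence also in its quotient $kF$. Cycles of different lengths are linearly independent modulo $[kF,kF]$, so all the $\lambda_n$ vanish.

Otherwise $C$ is finite dimensional, and some $W_l$ is not zero. Take $l$ minimal, and a closed word $w=b_1c_1\cdots b_lc_l$ at a vertex $v$, with $b_i\in J$ and $c_i\in K$. If $b_1^2\neq0$ we replace $b_1$ by its last non zero power, so we may assume that $b_1^2=0$. Let $\delta_n$ be zero on $B$ and be $c\mapsto cw^n-w^nc$ on $C$. Its class is $\iota(w^n)$.

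For $i<l$ the source of $c_i$ is not $v$, by minimality, so $c_iw^n=0$. For $i>1$ we have $b_ib_1=0$, since otherwise $(b_ib_1)c_1b_2\cdots c_{i-1}$ would be a shorter closed word. So $b_iw^n=0$ for all $i$. The Leibniz rule then gives $\delta_n(w)=w^{n+1}$. Hence for $c\in C$
\begin{align*}
[\delta_m,\delta_n](c)&=[[c,w^m],w^n]-[[c,w^n],w^m]+(n-m)[c,w^{m+n}]\\
&=(n-m)\delta_{m+n}(c).
\end{align*}

It remains to prove the independence. Recall that $A^E$ is the direct sum of $E$, $U_B^E$, $U_C^E$ and of the spaces $W_m$ and $\overline W_m$. Define $\tau_m:A^E\to W_m/(1-\rot^2)W_m$ as the projection on $W_m$, as the projection composed with $-\rot$ on $\overline W_m$, and as zero on the other summands. By Lemma \ref{coeff} and (\ref{thetau}), $\tau_m$ vanishes on $A^B+A^C$.

By minimality the $b_i$ have distinct targets, and so do the $c_i$. So $w^n$ is a basis word for suitable bases, and $\tau_{nl}(w^n)\neq0$. Since $\tau_m(w^n)=0$ for $m\neq nl$, Proposition \ref{ses} shows that the classes $\iota(w^n)$ are linearly independent.
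\end{proof}

\section{First Hochschild homology}

We return to the general setting of Section \ref{adding}. It is proved in \cite{CLMSS} that $\HH_1(B_F)=\HH_1(B)$ when there is no relative cycle. The general answer is a version for quivers of the known computations for free products, see \cite{FT}. We use the exact sequence of $A$-bimodules
\begin{equation}\label{MV}
0\to A\otimes_EA\to(A\otimes_BA)\oplus(A\otimes_CA)\to A\to0,
\end{equation}
which holds for every coproduct of rings by \cite[Theorem 2]{DICKS}.

\begin{theo}
There is an isomorphism
$$\HH_1(A)\simeq\HH_1(B)\oplus\HH_1(C)\oplus\bigoplus_{m\geq1}\{w\in W_m\mid\rot^2w=w\}.$$
The last summand is zero if $A$ is finite dimensional.
\end{theo}
\begin{proof}
Since $A$ is projective on each side over $B$ and over $C$, the sequence (\ref{MV}) yields an exact sequence
$$0\to\H_1(B,A)\oplus\H_1(C,A)\to\HH_1(A)\to A^E\stackrel{\psi}{\to}\H_0(B,A)\oplus\H_0(C,A).$$
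By (\ref{dec}) we have $\H_1(B,A)=\HH_1(B)$. Let $W=\bigoplus W_m$ and $\overline W=\bigoplus\overline W_m$. Again by (\ref{dec}),
$$\H_0(B,A)=\HH_0(B)\oplus(BU_B)^E=\HH_0(B)\oplus U_B^E\oplus W,$$
where the class of $puq\in BU_BB$ is identified with $qpu$.

Consider the first component of $\psi$ on $A^E=E\oplus U_B^E\oplus U_C^E\oplus W\oplus\overline W$. It embeds $E$ in $\HH_0(B)$, it is the identity on $U_B^E$ and on $W$, it is $\rot^{-1}$ on $\overline W$, and it sends $U_C^E$ into $\HH_0(B)\oplus W$. So an element of $\Ker\psi$ has no component in $U_B^E$. By symmetry it has none in $U_C^E$, and then it has none in $E$. Finally $w+w'\in W\oplus\overline W$ lies in $\Ker\psi$ if and only if $w'=-\rot\,w$ and $w=-\rot\,w'$.
\end{proof}

\begin{rema}\rm
The sequence (\ref{MV}) also gives $\HH^n(A)\simeq\H^n(B,A)\oplus\H^n(C,A)$ for $n\geq2$. If $B$ is finite dimensional, then $\H^n(B,-)$ commutes with direct sums, while $\H^n(kF,-)=0$ for $n\geq2$. Hence for $n\geq2$
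$$\HH^n(B_F)\simeq\HH^n(B)\oplus\bigoplus_\gamma\dim\gamma\ \Ext^n_B(I_{s(\gamma)},P_{t(\gamma)}).$$
So the formula of \cite{CLMS} remains valid in the presence of relative cycles. With Theorems \ref{center} and \ref{series}, this determines the Hochschild cohomology spaces of $B_F$ in all degrees and for every $F$.
\end{rema}

\end{document}
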